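\documentclass[english,a4paper,prb,nofootinbib,nobibnotes]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{babel}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Dita}{Di\c{t}\u{a}}

\begin{document}

\title{Karlsson's two-parameter complex Hadamard matrices from a single row}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Karlsson's theorem on the two-parameter,
nonaffine family $K_6^{(2)}$. The third row of the matrix generates the
last three rows through a permutation and an antiunitary map. Symmetry
then leaves a single orthogonality relation to be checked, and it follows
from the parallelogram law. All solutions of Karlsson's ansatz are found
without solving for any matrix element, also at the points where the
original formulas are singular. The known subfamilies are recognized by
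inspection.
\end{abstract}

\maketitle

\section{Introduction}

Much of the interest in complex Hadamard matrices of order 6 comes from
the problem of mutually unbiased bases (see Ref.~\onlinecite{review} for a
review, and Ref.~\onlinecite{guide} for notation). In 2009,
Karlsson\cite{K2} prescribed two rows and two columns in terms of two free
phases, and found that they can be completed to a Hadamard matrix in
essentially one way. The resulting family, now called $K_6^{(2)}$, links
the two Fourier families, the \Dita{} family\cite{dita} and the symmetric
family of Matolcsi and Sz\"oll\H{o}si\cite{MS}. It led to the
three-parameter family of $H_2$-reducible matrices\cite{KH2,K3}, which is
an ingredient in the recently announced classification for order
6.\cite{CWT} Its intersection with Sz\"oll\H{o}si's family\cite{Sz}
$X_6^{(2)}$ has been determined by Ranchin\cite{ranchin}.

The derivation in Ref.~\onlinecite{K2}, repeated in condensed form in
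Ref.~\onlinecite{KH2}, reduces the problem to two $2\times2$ blocks. Their
elements are expressed through square roots and four signs, and are
substituted into a quadratic matrix equation. This yields a condition on
the signs, after which eight sign patterns have to be compared. Both
accounts leave the substitution to the reader, and the formulas divide by
a quantity that vanishes at the corners of the parameter domain. The
family can also be extracted from the three-parameter family\cite{K3}, at
the price of a system of M\"obius relations.

In this note the completion is obtained from symmetry instead. No square
roots, signs or matrix equations for the blocks are needed, and the same
argument applies at all parameter values. Square roots enter only
afterwards, when the result is compared with the published formula.

Some of the ingredients are old. The splitting of a complex number into
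two unimodular terms is used in Refs.~\onlinecite{K2} and \onlinecite{MS}.
The quaternion-like shape of the $2\times2$ blocks can be seen in the final
formulas of Refs.~\onlinecite{K2} and \onlinecite{K3}, where it is the
outcome of a calculation. Here it is the starting point, and it is
exploited through the standard argument for Kramers
degeneracy\cite{wigner}.

\section{Complex Hadamard matrices}

A complex Hadamard matrix of order 6 is a $6\times6$ matrix $H$ with
unimodular elements whose rows are orthogonal for
$\langle u,v\rangle=\sum_j u_j\bar v_j$. Thus $HH^\dagger=6I$, and hence
also $H^\dagger H=6I$. Permuting rows or columns, and multiplying them by
phases, produces equivalent matrices, written $H\sim H'$. A matrix is
dephased if its first row and column consist of ones.

Three known families will be needed for comparison only. The Fourier
matrix\cite{guide} $F_6^{(2)}(\xi,\eta)$ arises from the matrix with
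elements $e^{i\pi(j-1)(k-1)/3}$ when, in rows 2, 4 and 6, columns 2 and 5
are multiplied by $e^{i\xi}$ and columns 3 and 6 by $e^{i\eta}$. The
symmetric family\cite{MS} $M_6^{(1)}(x)$ consists of one dephased Hadamard
matrix for each $z=e^{ix}\ne\pm i$, with second row and second column
$(1,-1,z,z,-z,-z)$. The \Dita{} family\cite{dita,guide} is
\begin{equation}
D_6^{(1)}(\phi)=\begin{pmatrix}
1&1&1&1&1&1\\
1&-1&i&-i&-i&i\\
1&i&-1&it&-it&-i\\
1&-i&i\bar t&-1&i&-i\bar t\\
1&-i&-i\bar t&i&-1&i\bar t\\
1&i&-i&-it&it&-1
\end{pmatrix},\qquad t=e^{i\phi}.
\label{eq:dita}
\end{equation}
Its customary range is $|\phi|\le\pi/4$, but any real $\phi$ is allowed
here.

One elementary fact will be used. A complex number $p$ with $|p|<2$ is the
sum of two distinct unimodular numbers. If $p\ne0$ these are unique up to
order, being the two points where the unit circles about $0$ and $p$ meet.

\section{The two-parameter family}

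Let $z=e^{ix}$ and $w=e^{iy}$ (the $z_1$ and $z_2$ of
Ref.~\onlinecite{K2}). The problem is to find all Hadamard matrices of the
form
\begin{equation}
H=\begin{pmatrix}
1&1&1&1&1&1\\
1&-1&z&-z&z&-z\\
1&w&*&*&*&*\\
1&-w&*&*&*&*\\
1&w&*&*&*&*\\
1&-w&*&*&*&*
\end{pmatrix}.
\label{eq:ansatz}
\end{equation}
Call a row $r=(1,w,a,b,c,d)$ of unimodular numbers \emph{admissible} if it
is orthogonal to the first two rows. For the sums $p=a+c$ and $q=b+d$ this
means that
\begin{equation}
p+q=-(1+w),\qquad p-q=-z(1-w).
\label{eq:linear}
\end{equation}
These equations fix $p$ and $q$ in terms of $z$ and $w$, and the
parallelogram law gives
\begin{equation}
|p|^2+|q|^2=\tfrac12\left(|1+w|^2+|1-w|^2\right)=2.
\label{eq:par}
\end{equation}
In particular $|p|,|q|<2$, so admissible rows exist for all $z$ and $w$.

\bigskip

Every admissible row is the third row of a Hadamard matrix
(\ref{eq:ansatz}). To see this, define two commuting maps of
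$\mathbb{C}^6$,
\begin{equation}
Su=(u_1,u_2,u_5,u_6,u_3,u_4),\qquad
Ju=(\bar u_2,-\bar u_1,z\bar u_4,-z\bar u_3,z\bar u_6,-z\bar u_5).
\end{equation}
The map $S$ is unitary, with $S^2=I$. The map $J$ is antiunitary,
$\langle Ju,Jv\rangle=\langle v,u\rangle$, with $J^2=-I$. Let
$\mathbf{1}=(1,\dots,1)$, and put
\begin{equation}
K(r)=\begin{pmatrix}\mathbf{1}\\ J\mathbf{1}\\ r\\ wJr\\ Sr\\ wJSr\end{pmatrix}
=\begin{pmatrix}
1&1&1&1&1&1\\
1&-1&z&-z&z&-z\\
1&w&a&b&c&d\\
1&-w&zw\bar b&-zw\bar a&zw\bar d&-zw\bar c\\
1&w&c&d&a&b\\
1&-w&zw\bar d&-zw\bar c&zw\bar b&-zw\bar a
\end{pmatrix}.
\label{eq:K}
\end{equation}
Both $S$ and $J$ preserve orthogonality and map the span of the first two
rows onto itself. Since $r$ is orthogonal to this span, so are rows 4, 5
and 6. Next, an antiunitary map $T$ with $T^2=-I$ sends each vector to an
orthogonal one, because
$\langle u,Tu\rangle=\langle T^2u,Tu\rangle=-\langle u,Tu\rangle$. With
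$T=J$ this settles the row pairs $(1,2)$, $(3,4)$ and $(5,6)$, and with
$T=JS$ the pairs $(3,6)$ and $(5,4)$. The pair $(4,6)$ is the image of the
pair $(3,5)$ under $wJ$. For this last pair, (\ref{eq:par}) gives
\begin{equation}
\langle r,Sr\rangle=2+2\re(\bar ac)+2\re(\bar bd)=|p|^2+|q|^2-2=0.
\label{eq:key}
\end{equation}
Hence $K(r)$ is Hadamard.

\bigskip

Conversely, let $H$ be any Hadamard matrix (\ref{eq:ansatz}), with rows
$h_1,\dots,h_6$. Then $h_3$ is admissible. Let $k_1,\dots,k_6$ be the rows
of $K(h_3)$, so that $h_j=k_j$ for $j\le3$. The first row of the equation
$H^\dagger H=6I$, plus $w$ times the second, reads
\begin{equation}
(1+w)h_1+(1-w)h_2+2h_3+2h_5=6\,(1,w,0,0,0,0).
\end{equation}
The same holds for the Hadamard matrix $K(h_3)$, and so $h_5=k_5$. Being
orthogonal to the four common rows, $h_4$ equals $\lambda k_4+\mu k_6$,
with $|\lambda|^2+|\mu|^2=1$. Its elements in columns 1, 3 and 4 are
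unimodular, which means that
\begin{equation}
\re(\lambda\bar\mu)=\re(\lambda\bar\mu\,\bar bd)
=\re(\lambda\bar\mu\,\bar ac)=0.
\end{equation}
By (\ref{eq:key}), the real parts of the unimodular numbers $\bar ac$ and
$\bar bd$ add up to $-1$, so these numbers are not both real. Therefore
$\lambda\bar\mu=0$, and the first column shows that $h_4$ is $k_4$ or
$k_6$. The same applies to $h_6$. Thus $H$ equals $K(h_3)$, possibly with
rows 4 and 6 interchanged.

\bigskip

It remains to count the admissible rows. By (\ref{eq:linear}),
$|p|^2-|q|^2=\re[\bar z(1+w)(1-\bar w)]=2\sin x\sin y$, so that
\begin{equation}
|p|^2=1+\sin x\sin y,\qquad |q|^2=1-\sin x\sin y.
\label{eq:moduli}
\end{equation}
Hence $pq\ne0$, except at the \emph{corners} $z^2=w^2=-1$. Away from the
corners the pairs $\{a,c\}$ and $\{b,d\}$ are determined, and there are
four admissible rows. They are carried into each other by the column
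interchanges $3\leftrightarrow5$ and $4\leftrightarrow6$, which preserve
the form (\ref{eq:ansatz}). This proves Karlsson's theorem, with the
corners included:

\medskip

\emph{For all unimodular $z$ and $w$ there are Hadamard matrices of the
form (\ref{eq:ansatz}). Up to the interchange of rows 4 and 6, they are
precisely the matrices $K(r)$ with $r$ admissible. Unless $z^2=w^2=-1$,
there are exactly eight of them, and they are all equivalent through
permutations of rows and columns.}

\bigskip

To recover the published representative away from the corners, let
\begin{equation}
g(x,y)=\tfrac12(1+z+w-zw),\qquad
f(x,y)=g(x,y)\left(\frac12+i\sqrt{\frac1{1+\sin x\sin y}-\frac14}\,\right).
\label{eq:f}
\end{equation}
The solution of (\ref{eq:linear}) is $p=-g(x,y)$, $q=-wg(x,-y)$, and so
$|f|=1$ by (\ref{eq:moduli}). Moreover $g(-x,-y)=\overline{g(x,y)}$, which
gives $f(x,y)+\overline{f(-x,-y)}=g(x,y)$. The row with
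\begin{equation}
a=-f(x,y),\quad b=-wf(x,-y),\quad
c=-\overline{f(-x,-y)},\quad d=-w\overline{f(-x,y)}
\label{eq:explicit}
\end{equation}
is therefore admissible. For this row, (\ref{eq:K}) is element for element
the matrix $H(x,y)$ of Ref.~\onlinecite{K2}.

The words ``two-parameter'', ``nonaffine'' and ``new'', used there to
describe the family, are also easily justified. An equivalence class
contains only finitely many dephased matrices, at most one for each pair
of permutations, and so it occurs for only finitely many $(z,w)$. In an
affine family\cite{guide} the phases range over an affine space, so that
$\bar ac$ would either be constant or cover the unit circle. Here
$2\re(\bar ac)=\sin x\sin y-1$ is neither constant nor ever positive.
Finally, every dephased matrix equivalent to a member of $F_6^{(2)}$,
$X_6^{(2)}$ or their transposes has at least three elements $-1$
(Ref.~\onlinecite{MaSz}, Theorems 2.4 and 5.4). For small nonzero $x$ and
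$y$, $H(x,y)$ has only one, since the lower right $4\times4$ block of
$H(0,0)$ contains no real element.

\section{One-parameter subfamilies}

The theorem supplies a test for membership. Suppose that a dephased
Hadamard matrix has an element $-1$ whose row consists of
$\pm1,\pm z,\pm z$ and whose column consists of $\pm1,\pm w,\pm w$, in any
order. It can then be permuted into the form (\ref{eq:ansatz}). Away from
the corners, it is therefore equivalent to $H(x,y)$.

The test does not see the signs of $z$ and $w$. Hence
$H(x+\pi,y)\sim H(x,y)\sim H(x,y+\pi)$, and the domain
$-\pi/2<x,y\le\pi/2$ suffices. Furthermore, dividing each column by its
element in the second row, and then interchanging the first two rows,
replaces $z$ by $\bar z$ and $w$ by $-w$. This operation and its transpose
give the reflection symmetries noted by Goyeneche\cite{goyeneche},
\begin{equation}
H(-x,y)\sim H(x,y)\sim H(x,-y).
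\label{eq:reflect}
\end{equation}

\subsubsection*{1. The Fourier subfamilies.}

The fourth row of $F_6^{(2)}(x,x)$ is $(1,-z,z,-1,z,-z)$, and the fourth
column is $(1,-1,1,-1,1,-1)$. The test, applied to this matrix and to its
transpose, gives
\begin{equation}
H(x,0)\sim F_6^{(2)}(x,x),\qquad H(0,x)\sim\bigl(F_6^{(2)}(x,x)\bigr)^T.
\end{equation}
For $|x|\le\pi/2$, the segment from $(x,0)$ to $(0,x)$ avoids the corners,
and so it joins the two Fourier families continuously.

\subsubsection*{2. The symmetric subfamily.}

For $w=z\ne\pm i$ the test gives $H(x,x)\sim M_6^{(1)}(x)$. The symmetry
can also be read off from (\ref{eq:K}). Here $q=-(1+z^2)/2$, so
$bd=q/\bar q=z^2$. Thus $zw\bar b=d$ and $zw\bar d=b$, and (\ref{eq:K})
becomes symmetric when rows 4 and 6 are interchanged.

\subsubsection*{3. The essentially self-adjoint subfamily.}

For $w=\bar z\ne\pm i$, taking the adjoint leaves the first two rows and
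columns of (\ref{eq:ansatz}) unchanged. Consequently
$H(x,-x)^\dagger\sim H(x,-x)$. By (\ref{eq:reflect}), this subfamily is
equivalent to the previous one.

\subsubsection*{4. The \Dita{} family.}

The four corners differ only by permutations, so let $z=w=i$. Then
$p=-1-i$ and $q=0$. Up to the interchange of columns 3 and 5, the
admissible rows are
\begin{equation}
r_\phi=(1,i,-1,it,-i,-it),\qquad t=e^{i\phi},
\end{equation}
and $K(r_\phi)$ is the matrix (\ref{eq:dita}) with its last two rows and
its last two columns interchanged. Up to equivalence, the solutions at a
corner are thus exactly the \Dita{} matrices.

In Ref.~\onlinecite{K2} they appear as limits. To obtain them in that way,
let
\[
x=\tfrac\pi2-\epsilon(\cos\phi-\sin\phi),\qquad
y=\tfrac\pi2-\epsilon(\cos\phi+\sin\phi),\qquad \epsilon\to0^+,
\]
which stays in the parameter domain if $|\phi|\le\pi/4$. Then
$q=-i\epsilon\bar t+O(\epsilon^2)$, and the row (\ref{eq:explicit}) tends
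to $r=(1,i,-i,\bar t,-1,-\bar t)$. In $K(r)$, divide each column by its
element in the second row, and make the interchanges $1\leftrightarrow2$,
$3\leftrightarrow4$, $5\leftrightarrow6$ of rows and $3\leftrightarrow4$,
$5\leftrightarrow6$ of columns. The result has the form (\ref{eq:ansatz})
with $z=w=i$ and third row $r_\phi$. The limit is therefore equivalent to
$D_6^{(1)}(\phi)$.

\section{Summary and outlook}

The family $K_6^{(2)}$, corners included, consists of the matrices
(\ref{eq:K}), where $a,b,c,d$ are any unimodular numbers with
\begin{equation}
a+c=-\tfrac12(1+z+w-zw),\qquad b+d=-\tfrac12(1-z+w+zw).
\end{equation}
The quadratic unitarity constraints put no further condition on these
numbers. The one relation not accounted for by symmetry is
(\ref{eq:key}), and the same relation shows that the third row determines
the other rows up to their order. Because of this uniqueness, a member
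away from the corners can be identified from one row and one column.

The map $S$ is available only because $z$ and $w$ are repeated in
(\ref{eq:ansatz}). The argument therefore does not cover the
three-parameter family\cite{K3}, where this repetition is absent. It would
be of interest to find a substitute for $S$ in that case.

\end{document}
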